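# The sharp logarithmic threshold for Anosov representations

Claude

*Autonomous unpublished manuscript*

**Abstract.** By work of Kapovich–Leeb–Porti and Bochi–Potrie–Sambarino, a representation of a finitely generated group is Anosov exactly when its singular value gap grows linearly in the word length. We prove that it is enough for the gap to exceed $2\log|\gamma|$ by an amount tending to infinity. For hyperbolic groups this need only hold along each geodesic ray, with no uniformity. The coefficient 2 is optimal for every reductive group and every proper parabolic subgroup. For projective Anosov representations we also find the optimal additive constant. We deduce a logarithmic eigenvalue criterion and a sharp form of the Bochi–Gourmelon theorem. Over non-Archimedean fields no growth rate is needed.

## 1. Introduction

Let $\Gamma$ be an infinite group with a finite symmetric generating set $S$. Write $|\gamma|$ for the word length and $|\gamma|_\infty=\lim|\gamma^n|/n$ for the stable length. Geodesic rays $(\gamma_n)_{n\ge0}$ start at $e$ unless stated otherwise.

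As in [GGKW], let $G$ be a noncompact linear real reductive group, with Cartan projection $\mu$ and Lyapunov projection $\lambda$. Let $\theta$ be a nonempty set of simple restricted roots, and put
$$T_\theta(g)=\min_{\alpha\in\theta}\langle\alpha,\mu(g)\rangle,\qquad L_\theta(g)=\min_{\alpha\in\theta}\langle\alpha,\lambda(g)\rangle=\lim_n \frac{T_\theta(g^n)}n.$$
The singular values of a matrix are $\sigma_1\ge\dots\ge\sigma_d$, where $d\ge 2$. For $G=\mathrm{GL}_d$ and $\theta=\{\varepsilon_1-\varepsilon_2\}$ we have $T_\theta=\log(\sigma_1/\sigma_2)$, and $P_\theta$-Anosov representations are called *projective Anosov*.

### 1.1. Known results

Guéritaud, Guichard, Kassel and Wienhard [GGKW, Theorem 1.1] proved the following for $\Gamma$ hyperbolic and $\rho:\Gamma\to G$.

1. If $T_\theta(\rho(\gamma))\ge2\log|\gamma|-C$, then $\rho$ has continuous equivariant boundary maps.
2. If moreover $T_\theta(\rho(\gamma^n))-2\log n\to\infty$ for each $\gamma$ of infinite order, these maps are dynamics-preserving.
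3. If moreover the relevant roots have coarsely *linear* increments along every geodesic ray, then $\rho$ is $P_\theta$-Anosov.

Their Theorems 1.3 and 1.7 give related characterizations. The best known criteria that use only the growth of gaps are the following.

* **Singular values** (Kapovich–Leeb–Porti [KLP]; Bochi–Potrie–Sambarino [BPS]). The group $\Gamma$ is hyperbolic and $\rho$ is $P_\theta$-Anosov if and only if there are $c,C>0$ with
$$T_\theta(\rho(\gamma))\ge c|\gamma|-C\quad\text{for all }\gamma\in\Gamma.\tag{1}$$
* **Eigenvalues** (Kassel–Potrie [KP1]). For hyperbolic $\Gamma$, it is equivalent that $L_\theta(\rho(\gamma))\ge c|\gamma|_\infty$ for some $c>0$ and all $\gamma$.
* **Cocycles** (Bochi–Gourmelon [BG]). A continuous invertible linear cocycle over a homeomorphism of a compact space has a dominated splitting of index $k$ if and only if $\sigma_{k+1}/\sigma_k$ of its iterates decays uniformly exponentially.

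All three require linear growth of the logarithmic gap. Tsouvalas [T, Corollary 1.2] has a criterion for hyperbolic groups involving a bound $c\log|\gamma|-C$ with $c>1$. It needs a second hypothesis, which bounds the fundamental weights of $2\mu(\rho(\gamma))-\mu(\rho(\gamma^2))$ in terms of $2|\gamma|-|\gamma^2|$.

Two special situations were known in which a weak growth condition improves itself. An element $g$ is proximal in $G/P_\theta$ if and only if $T_\theta(g^n)-2\log n\to\infty$ [GGKW, Lemma 2.27]. Also, subexponentially distorted finitely generated subgroups of hyperbolic groups are quasiconvex (Gromov; see I. Kapovich [K]).

### 1.2. New results

**Theorem A.** *Let $\rho:\Gamma\to G$ be a representation, and for $\gamma\neq e$ put*
$$E(\gamma)=T_\theta(\rho(\gamma))-2\log|\gamma|.$$
*The following are equivalent.*

* **(a)** *$\Gamma$ is hyperbolic and $\rho$ is $P_\theta$-Anosov.*
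* **(b)** *$E(\gamma)\to+\infty$ as $|\gamma|\to\infty$.*
* **(c)** *$E$ is bounded below, and $E(\gamma_n)\to+\infty$ along every geodesic ray.*
* **(d)** *$\Gamma$ is hyperbolic, and $E(\gamma_n)\to+\infty$ along every geodesic ray.*
* **(e)** *$\Gamma$ is hyperbolic, and $L_\theta(\rho(\gamma))-2\log|\gamma|_\infty\to+\infty$ as $|\gamma|_\infty\to\infty$.*

Condition (b) lowers the linear growth required in [KLP, BPS] to logarithmic growth, and (e) does the same for [KP1]. Condition (d) strengthens [GGKW, Theorem 1.1(3)]. It drops the first two hypotheses of that theorem and replaces linear increments by a non-uniform logarithmic bound.

Theorem A follows from a statement with an exact constant. Let $\mathbb K=\mathbb R$ or $\mathbb C$.

**Theorem B.** *Let $\rho:\Gamma\to\mathrm{GL}_d(\mathbb K)$ be a representation. Put*
$$\kappa=\max_{s\in S}\frac{\sigma_1}{\sigma_d}(\rho(s)),\qquad \tau=\kappa^{1/2}-\kappa^{-1/2},\qquad \Phi(\gamma)=\frac1{|\gamma|^2}\,\frac{\sigma_1}{\sigma_2}(\rho(\gamma)).$$
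*Each of the following implies that $\Gamma$ is hyperbolic and $\rho$ is projective Anosov.*

* **(i)** $\liminf_{|\gamma|\to\infty}\Phi(\gamma)>\tau^2$.
* **(ii)** *$\inf_{\gamma\ne e}\Phi(\gamma)>0$, and $\liminf_n\Phi(\gamma_n)>\tau^2$ along every geodesic ray.*
* **(iii)** *$\Gamma$ is hyperbolic, and $\liminf_n\Phi(\gamma_n)>\tau^2$ along every geodesic ray.*

Section 5 shows that these results are sharp in three ways.

* There are non-Anosov representations $F_2\to\mathrm{SL}_2(\mathbb R)$ with $\Phi\ge\tau^2$ everywhere.
* For every $(G,\theta)$ and every real $C$, there is a representation $F_2\to G$ that is not $P_\theta$-Anosov and has $E\ge C$ everywhere.
* Neither the lower bound in (c) nor hyperbolicity in (d) can be dropped.

We do not claim that the eigenvalue condition (e) is optimal.

The method also applies to cocycles and to other fields.

**Theorem C.** *Let $f$ be a homeomorphism of a compact metric space $X$. Let $A:X\to\mathrm{GL}_d(\mathbb K)$ be continuous, and let $1\le k<d$. Suppose that the functions*
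$$x\longmapsto n^2\,\frac{\sigma_{k+1}}{\sigma_k}\big(A(f^{n-1}x)\cdots A(x)\big)$$
*are uniformly bounded and tend to $0$ pointwise. Then they tend to $0$ uniformly exponentially, so the cocycle has a dominated splitting of index $k$.*

A constant, nontrivial unipotent $2\times2$ cocycle shows that boundedness alone is not enough.

**Theorem D.** *Let $\mathbb F$ be a field with a non-Archimedean absolute value, let $\rho:\Gamma\to\mathrm{GL}_d(\mathbb F)$ be a representation, and let $1\le k<d$. If $(\sigma_k/\sigma_{k+1})(\rho(\gamma))\to\infty$ as $|\gamma|\to\infty$, then this ratio is at least $e^{c|\gamma|-C}$ for some $c,C>0$.*

### 1.3. Method and quoted results

Consider the logarithm of the norm of a subword as a function of its two endpoints. We bound its mixed second difference by $\tau^2\sigma_2/\sigma_1$, up to lower-order terms. Summing this bound shows that multiplying two adjacent blocks of length $n$ loses at most a factor $O(n^\beta)$ in norm, with $\beta<1$. Each block has $\sigma_2/\sigma_1=O(n^{-2})$. This is enough to apply the avalanche principle of Goldstein–Schlag [GS], extended to higher dimensions in [DK]. We prove the version of it that we need.

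The argument in Proposition 5, which places an invariant measure on the set where transversality fails, is inspired by [BG]. The passage from eigenvalues to singular values follows [GGKW, KP1, KP2].

Besides criterion (1), the proof of Theorem A quotes three results. The last two are used only for (e).

**(Q1)** [GGKW, Lemmas 3.2 and 3.7.] There is a representation $\iota:G\to\mathrm{GL}_d(\mathbb R)$ such that $\log(\sigma_1/\sigma_2)(\iota(g))=T_\theta(g)$ for all $g\in G$.

**(Q2)** [GGKW, Proposition 1.8 and §2.5.4.] The semisimplification $\rho^{ss}$ of a representation $\rho$ has reductive Zariski closure and satisfies $\lambda\circ\rho^{ss}=\lambda\circ\rho$. For hyperbolic $\Gamma$, it is $P_\theta$-Anosov if and only if $\rho$ is.

**(Q3)** [KP2, Corollary 1.8 and Example 1.10.] Let $\Gamma$ be hyperbolic and let $\rho:\Gamma\to\mathrm{GL}_d(\mathbb R)$ have reductive Zariski closure. Then there are $C>0$ and a finite set $F\subset\Gamma$ such that, for each $\gamma$, some $h\in F$ satisfies
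$$\|\lambda(\rho(\gamma h))-\mu(\rho(\gamma))\|\le C,\qquad \big||\gamma h|_\infty-|\gamma|\big|\le C.$$

## 2. Three lemmas on matrices

Matrix norms are Euclidean operator norms. For $g,h\in\mathrm{GL}_d(\mathbb K)$ put
$$\delta(g)=\frac{\sigma_2(g)}{\sigma_1(g)}=\frac{\|\Lambda^2g\|}{\|g\|^2},\qquad q(g,h)=\frac{\|gh\|}{\|g\|\,\|h\|}.$$
Both quantities lie in $(0,1]$. Submultiplicativity of $\|\Lambda^2\cdot\|$ gives
$$\delta(gh)\le\frac{\delta(g)\,\delta(h)}{q(g,h)^2}.\tag{2}$$

Fix $\kappa\ge1$ and put $\tau=\kappa^{1/2}-\kappa^{-1/2}$. Call $a\in\mathrm{GL}_d(\mathbb K)$ a *letter* if $\|a\|\|a^{-1}\|\le\kappa$. For a letter $a$ and any $g$, we have
$$q(a,g),\ q(g,a)\ge\kappa^{-1},\qquad\text{and hence}\qquad \delta(ag),\ \delta(ga)\le\kappa^2\delta(g).\tag{3}$$

**Lemma 1.** *For all $a,g,b\in\mathrm{GL}_d(\mathbb K)$,*
$$\Big|\,\|agb\|\,\|g\|-\|ag\|\,\|gb\|\,\Big|\le\|a\|\,\|b\|\,\|\Lambda^2g\|.\tag{4}$$
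*Consequently*
$$|q(ag,b)-q(g,b)|\le\frac{\delta(g)}{q(a,g)},\qquad |q(a,gb)-q(a,g)|\le\frac{\delta(g)}{q(g,b)}.\tag{5}$$

*Proof.* For unit vectors $v,v'$ and unit linear forms $\varphi,\varphi'$,
$$\varphi(agbv)\,\varphi'(gv')-\varphi(agv')\,\varphi'(gbv)=\big((\varphi\circ a)\wedge\varphi'\big)\big(\Lambda^2g\,(bv\wedge v')\big).\tag{6}$$
The right side has modulus at most $\|a\|\|b\|\|\Lambda^2g\|$. As the four variables vary, the maximal moduli of the two products on the left are $\|agb\|\|g\|$ and $\|ag\|\|gb\|$. This proves (4). Dividing (4) by $\|ag\|\|g\|\|b\|$, or by $\|a\|\|g\|\|gb\|$, gives (5). ∎

**Lemma 2 (avalanche principle).** *Let $0<\epsilon\le1$. Suppose that $\delta(g_i)\le\epsilon^2/2$ for $1\le i\le m$, and $q(g_i,g_{i+1})\ge2\epsilon$ for $1\le i<m$. Then $\delta(g_1\cdots g_m)\le2^{-m}$.*

*Proof.* Put $p_i=g_1\cdots g_i$. We claim that $q(p_i,g_{i+1})\ge\epsilon$ for $1\le i<m$. This holds for $i=1$. Inductively, (5) gives
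$$q(p_{i-1}g_i,g_{i+1})\ge q(g_i,g_{i+1})-\frac{\delta(g_i)}{q(p_{i-1},g_i)}\ge2\epsilon-\frac\epsilon2\ge\epsilon.$$
Now (2) gives $\delta(p_{i+1})\le\delta(p_i)/2$, and $\delta(p_1)\le1/2$. ∎

Define the mixed difference
$$\square(a,g,b)=\log\frac{\|ag\|\,\|gb\|}{\|agb\|\,\|g\|}=\log q(a,g)-\log q(a,gb).$$
If $a$ is a letter, then (3) gives
$$|\square(a,g,b)|\le\log\kappa.\tag{7}$$
The next lemma is the source of the optimal constant.

**Lemma 3.** *There is $C_0=C_0(d,\kappa)$ such that, for all letters $a,b$ and all $g\in\mathrm{GL}_d(\mathbb K)$,*
$$|\square(a,g,b)|\le\tau^2\max\{\delta(g),\delta(ag),\delta(gb),\delta(agb)\}+C_0\,\delta(g)^2.$$

*Proof.* Write $\delta=\delta(g)$. By (7), we may assume that $\delta$ is small in terms of $d$ and $\kappa$. All implied constants below depend only on $d$ and $\kappa$.

*Normal form.* The statement is unchanged if we multiply $a$, $g$ or $b$ by a nonzero scalar. It is also unchanged if we replace $(a,g,b)$ by $(k_1ak_2^{-1},k_2gk_3^{-1},k_3bk_4)$, where the $k_i$ are linear isometries. So we may take $g$ diagonal with $ge_1=e_1$ and $\|g\|=1$, and then arrange that $ae_1=b^*e_1=e_1$. Thus
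$$a=\begin{pmatrix}1&x^*\\0&R\end{pmatrix},\qquad g=\begin{pmatrix}1&0\\0&D\end{pmatrix},\qquad b=\begin{pmatrix}1&0\\y&Q\end{pmatrix},$$
with $\|D\|=\delta$ and $\|a\|,\|b\|\le\kappa$.

*Expansion.* We have
$$ag=\begin{pmatrix}1&x^*D\\0&RD\end{pmatrix},\quad gb=\begin{pmatrix}1&0\\Dy&DQ\end{pmatrix},\quad agb=\begin{pmatrix}1+x^*Dy&x^*DQ\\RDy&RDQ\end{pmatrix}.$$
Each of these has the form
$$P=\begin{pmatrix}1+p&u^*\\v&W\end{pmatrix},\qquad p,u,v,W=O(\delta).$$

Such a matrix is within $O(\delta)$ of a rank one matrix, so $\sigma_2(P)=O(\delta)$. Therefore
$$\|P\|^2=\sum_{i,j}|P_{ij}|^2+O(\delta^2)=1+2\operatorname{Re}p+O(\delta^2).$$
The $2\times2$ minors of $P$ that use both the first row and the first column equal the entries of $W$ up to $O(\delta^2)$. All other $2\times 2$ minors are $O(\delta^2)$. Hence $\|\Lambda^2P\|=\|W\|+O(\delta^2)$, and so
$$\log\|P\|=\operatorname{Re}p+O(\delta^2),\qquad \delta(P)=\|W\|+O(\delta^2).$$

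It follows that $\square(a,g,b)=-\operatorname{Re}(x^*Dy)+O(\delta^2)$, and that it suffices to prove
$$|x^*Dy|\le\tau^2\max\{\|D\|,\|RD\|,\|DQ\|,\|RDQ\|\}.\tag{8}$$

*Proof of (8).* Let $w\in\mathbb K^{d-1}$ be a unit vector and put $r=\|Rw\|$. Restrict $a$ to the plane spanned by $e_1$ and $(0,w)$. In suitable orthonormal bases of this plane and its image, the restriction has matrix
$$\begin{pmatrix}1&x^*w\\0&r\end{pmatrix}.$$
Its singular values $s_1\ge s_2$ satisfy
$$s_1/s_2\le\kappa,\qquad s_1s_2=r,\qquad s_1^2+s_2^2=1+r^2+|x^*w|^2.$$
Since $1+r^2\ge2r$, we get
$$|x^*w|^2\le(s_1-s_2)^2=r\Big(\frac{s_1}{s_2}+\frac{s_2}{s_1}-2\Big)\le\tau^2r.$$
By homogeneity,
$$|x^*w|\le\tau\max\{\|w\|,\|Rw\|\}\quad\text{for all }w\in\mathbb K^{d-1}.\tag{9}$$

The same argument for $b^*$ gives $|y^*w|\le\tau\max\{\|w\|,\|Q^*w\|\}$. For any square matrix $V$ of size $d-1$, take $w=V^*z$ and maximize over unit vectors $z$. This gives
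$$\|Vy\|\le\tau\max\{\|V\|,\|VQ\|\}.\tag{10}$$
Apply (9) with $w=Dy$, and then (10) with $V=D$ and $V=RD$. The result is (8). ∎

## 3. From quadratic to exponential decay

For a sequence of letters $(a_i)$, put $g_{i,j}=a_ia_{i+1}\cdots a_{j-1}$ for $i<j$, and $g_{i,i}=I$. With $\psi(i,j)=\log\|g_{-i,j}\|$, we have
$$\square(a_{-i-1},g_{-i,j},a_j)=\psi(i+1,j)+\psi(i,j+1)-\psi(i+1,j+1)-\psi(i,j).$$
The sum over $0\le i,j<n$ telescopes to $\psi(n,0)+\psi(0,n)-\psi(n,n)$. That is,
$$-\log q(g_{-n,0},g_{0,n})=\sum_{i,j=0}^{n-1}\square(a_{-i-1},g_{-i,j},a_j).\tag{11}$$
The middle product $g_{-i,j}$ has length $l=i+j\le2n-2$. Each length $l$ occurs at most $l+1$ times.

### 3.1. The uniform case

The following statement involves no group, and its hypothesis concerns only finitely many lengths.

**Proposition 4.** *Let $n_0\ge1$, and let $c>0$ satisfy $c\tau^2<1$. There is $N=N(d,\kappa,c,n_0)$ with the following property. Suppose that $a_0,\dots,a_{m-1}$ are letters such that*
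$$\delta(g_{i,j})\le\frac{c}{(j-i)^2}\quad\text{whenever } 0\le i<j\le m\text{ and } n_0\le j-i\le2N.$$
*Then $\delta(g_{0,m})\le\kappa^{2N}2^{-\lfloor m/N\rfloor}$.*

*Proof.* Put $\beta=c\tau^2<1$, and let $N\ge n_0$ be chosen below. Let $g,h$ be the products of two adjacent blocks of $N$ letters. Apply (11) after shifting indices. Use (7) for the terms with $l<n_0$ and Lemma 3 for the others:
$$-\log q(g,h)\le n_0^2\log\kappa+\sum_{l=n_0}^{2N-2}(l+1)\Big(\frac\beta{l^2}+\frac{C_0c^2}{l^4}\Big)\le\beta\log N+C_1.$$
Here $C_1\ge0$ depends only on $d,\kappa,c,n_0$. So $q(g,h)\ge2\epsilon$, where $\epsilon=\frac12e^{-C_1}N^{-\beta}$.

Since $\beta<1$, we can choose $N$ so large that $cN^{-2}\le\epsilon^2/2$. Lemma 2 then applies to the first $\lfloor m/N\rfloor$ blocks of length $N$. By (3), the remaining letters contribute a factor of at most $\kappa^{2N}$. ∎

### 3.2. The pointwise case

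Let $f$ be a homeomorphism of a compact metric space $X$. Let $A:X\to\mathrm{GL}_d(\mathbb K)$ be a continuous map whose values are letters. Define $g_{i,j}(x)$ using $a_i=A(f^ix)$, and put
$$\delta_n(x)=\delta(g_{0,n}(x)),\qquad q_n(x)=q\big(g_{-n,0}(x),g_{0,n}(x)\big).$$

**Proposition 5.** *Suppose that $n^2\delta_n(x)\le M$ for all $n\ge1$ and $x\in X$. Suppose also that*
$$\tau^2\limsup_n n^2\delta_n(x)<1\quad\text{for every }x\in X.$$
*Then there are $\epsilon\in(0,1]$ and $N\ge1$ such that*
$$M/N^2\le\epsilon^2/2\qquad\text{and}\qquad q_N\ge2\epsilon\ \text{ on }X.\tag{12}$$
*Consequently $\delta_m(x)\le\kappa^{2N}2^{-\lfloor m/N\rfloor}$ for all $m$ and $x$.*

*Proof.* By (5) and (3), we have $|q_{n+1}-q_n|\le2\kappa M/n^2$. So $q_n$ converges uniformly to a continuous function $q_\infty\ge0$, and
$$|q_n-q_\infty|\le4\kappa M/n.\tag{13}$$
It suffices to show that the closed set $Z=\{q_\infty=0\}$ is empty. Indeed, we can then take $\epsilon=\frac13\min q_\infty$ and $N$ large. The last assertion follows from Lemma 2 and (3).

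First we check that $Z$ is $f$-invariant. Rescaling $A$ changes neither $q_n$ nor $\delta_n$, so assume that $\|A(x)\|=1$ for all $x$. Each of the three products defining $q_n(fx)$ is obtained from the corresponding product for $q_n(x)$ by deleting the first letter and appending one letter. This changes its norm by a factor in $[\kappa^{-1},\kappa]$. Hence
$$\kappa^{-3}q_n(x)\le q_n(fx)\le\kappa^3q_n(x),$$
and so $f(Z)=Z$.

Suppose that $Z$ is nonempty. Then it carries an $f$-invariant probability measure $\nu$. By (13),
$$\int-\log q_n\,d\nu\ge\log n-\log(4\kappa M).\tag{14}$$

For an upper bound, put $B_l(x)=\big|\square\big(A(f^{-1}x),g_{0,l}(x),A(f^lx)\big)\big|$. By (11) and the invariance of $\nu$,
$$\int-\log q_n\,d\nu\le\sum_{l=0}^{2n-2}(l+1)\int B_l\,d\nu.\tag{15}$$
Lemma 3 gives
$$B_l(x)\le\tau^2\max\big\{\delta_l(x),\ \delta_{l+1}(f^{-1}x),\ \delta_{l+1}(x),\ \delta_{l+2}(f^{-1}x)\big\}+C_0\delta_l(x)^2.$$
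So the functions $l^2B_l$ are uniformly bounded, and $\limsup_l l^2B_l(x)<1$ for every $x$. By the reverse Fatou lemma,
$$\limsup_l\ l^2\!\int B_l\,d\nu\le\int\limsup_l\ l^2B_l\,d\nu<1.$$
The right side of (15) is therefore at most $\beta\log n+O(1)$ for some $\beta<1$. This contradicts (14). ∎

**Proof of Theorem C.** Apply Proposition 5 to the map $x\mapsto\Lambda^kA(x)^*$. By compactness, its values are letters for some $\kappa$. Taking adjoints reverses products and preserves singular values, and $\delta(\Lambda^kg)=(\sigma_{k+1}/\sigma_k)(g)$. So the hypotheses hold, and the proposition gives uniform exponential decay. The dominated splitting then exists by [BG]. ∎

## 4. Representations

### 4.1. Proof of Theorem B

The matrices $\rho(s)$, for $s\in S$, are letters. We have $\delta(\rho(\gamma))=1/(|\gamma|^2\Phi(\gamma))$. By criterion (1), it suffices to show that $\delta(\rho(\gamma))$ decays exponentially in $|\gamma|$.

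**Case (i).** Choose $c>0$ with $\tau^2<1/c<\liminf\Phi$. There is $n_0$ such that $\delta(\rho(\gamma))\le c/|\gamma|^2$ whenever $|\gamma|\ge n_0$. Subwords of geodesic words are geodesic, so Proposition 4 applies to every geodesic word.

**Case (ii).** Put $M=1/\inf\Phi$. Let $X\subset S^{\mathbb Z}$ be the set of sequences all of whose finite subwords are geodesic. It is compact and shift-invariant, and it is nonempty because $\Gamma$ is infinite.

Let $f$ be the shift and let $A(x)=\rho(x_0)$. For each $x\in X$, the elements $x_0\cdots x_{n-1}$ form a geodesic ray. So Proposition 5 applies and gives $\epsilon$ and $N$ satisfying (12).

A finite geodesic word need not extend to an element of $X$. However, by compactness, a word that has arbitrarily long two-sided geodesic extensions does occur in an element of $X$. There are only finitely many words of length $2N$. Hence there is $r$ such that the middle $2N$ letters of any geodesic word of length $2N+2r$ occur in an element of $X$.

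Take a geodesic word for $\gamma$, with $|\gamma|\ge2r+N$. Remove $r$ letters at each end and fewer than $N$ further letters at the right end, so that the rest splits into $m=\lfloor(|\gamma|-2r)/N\rfloor$ blocks of length $N$. Each block has $\delta\le M/N^2\le\epsilon^2/2$. Each pair of adjacent blocks occurs in an element of $X$, and so has $q\ge2\epsilon$. Lemma 2 and (3) give
$$\delta(\rho(\gamma))\le\kappa^{2(2r+N)}\,2^{-m}.$$

**Case (iii).** We show that $\inf\Phi>0$, which reduces this case to (ii).

Let $\mathcal R$ be the compact space of geodesic rays from $e$. The endpoint map $\pi:\mathcal R\to\partial\Gamma$ is continuous and surjective. For $j\ge1$, the sets
$$\mathcal R_j=\{(\gamma_n)\in\mathcal R:\ \Phi(\gamma_n)\ge1/j\ \text{ for all }n\ge1\}$$
are compact and increase with $j$. By hypothesis their union is $\mathcal R$.

We claim that there are $j$ and a finite set $F\subset\Gamma$ with
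$$\partial\Gamma=\bigcup_{h\in F}h\cdot\pi(\mathcal R_j).\tag{16}$$
If $\partial\Gamma$ has two points, take $j$ large and $F=\{e\}$. Otherwise $\Gamma$ acts minimally on $\partial\Gamma$. By Baire's theorem, one of the compact sets $\pi(\mathcal R_j)$ contains a nonempty open set. By minimality and compactness, finitely many translates of this open set cover $\partial\Gamma$. This proves (16).

Every $\gamma\in\Gamma$ lies within a uniformly bounded distance of some ray in $\mathcal R$. To see this, take a bi-infinite geodesic through $\gamma$, and use the thinness of the ideal triangle formed by $e$ and its two endpoints.

By (16), this ray has the same endpoint as a translated ray $(h\gamma_n)$, with $h\in F$ and $(\gamma_n)\in\mathcal R_j$. The two rays have the same endpoint and their starting points are a uniformly bounded distance apart, so their Hausdorff distance is uniformly bounded. Thus there is a constant $D$ such that every $\gamma$ can be written as
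$$\gamma=h\gamma_nh',\qquad |h|+|h'|\le D,\qquad(\gamma_i)\in\mathcal R_j.$$
If $|\gamma|>2D$, then $n\ge|\gamma|/2$, and (3) gives
$$\delta(\rho(\gamma))\le\kappa^{2D}\,\frac{j}{n^2}\le\frac{4j\kappa^{2D}}{|\gamma|^2}.$$
Only finitely many other elements remain, so $\inf\Phi>0$. ∎

### 4.2. Proof of Theorem A

Suppose that (a) holds. Then (1) gives (b), (c) and (d). Applying (1) to powers of $\gamma$ gives $L_\theta(\rho(\gamma))\ge c|\gamma|_\infty$, and hence (e).

For the converses, take $\iota$ as in (Q1). Replacing $\rho$ by $\iota\circ\rho$, and $\theta$ by $\{\varepsilon_1-\varepsilon_2\}$, changes neither $T_\theta\circ\rho$ nor $L_\theta\circ\rho$. By (1), it does not change (a) either. So we may assume that $G=\mathrm{GL}_d(\mathbb R)$ and $T_\theta=\log(\sigma_1/\sigma_2)$.

Then $\Phi=e^E$. Conditions (b), (c) and (d) imply conditions (i), (ii) and (iii) of Theorem B, respectively. So each of them implies (a).

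Finally, suppose that (e) holds. Apply (Q3) to $\rho^{ss}$, and use $\lambda\circ\rho^{ss}=\lambda\circ\rho$. For each $\gamma$ we obtain $h$ such that
$$T_\theta(\rho^{ss}(\gamma))\ge L_\theta(\rho(\gamma h))-2C,\qquad |\gamma h|_\infty\ge|\gamma|-C.$$
For $|\gamma|\ge2C$ we have $|\gamma h|_\infty\ge|\gamma|/2$, and so
$$T_\theta(\rho^{ss}(\gamma))-2\log|\gamma|\ \ge\ L_\theta(\rho(\gamma h))-2\log|\gamma h|_\infty-2C-2\log2.$$
The right side tends to $+\infty$ with $|\gamma|$. Thus $\rho^{ss}$ satisfies (b) and is Anosov. By (Q2), so is $\rho$. ∎

### 4.3. Two consequences

Uniformly regular *undistorted* subgroups are Anosov [KLP]. Theorem A shows that it is enough to exclude exponential distortion.

**Corollary 6.** *Let $\Gamma<G$ be finitely generated, and suppose that $T_\theta(\gamma)\ge c\|\mu(\gamma)\|-C$ on $\Gamma$, with $c>0$. Then either $\Gamma$ is hyperbolic and $P_\theta$-Anosov, or there are $c'>0$ and infinitely many $\gamma\in\Gamma$ with*
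$$|\gamma|\ge c'e^{c\|\mu(\gamma)\|/2}.$$

*Proof.* If (b) fails, there is $C'$ such that $T_\theta(\gamma)\le2\log|\gamma|+C'$ for infinitely many $\gamma$. Combine this with the assumed lower bound. ∎

Let $H<G$ be a closed subgroup. Recall that a discrete subgroup $\Gamma<G$ acts *sharply* on $G/H$ if $\operatorname{dist}(\mu(\gamma),\mu(H))\ge c\|\mu(\gamma)\|-C$ for some $c,C>0$. Sharp actions are proper.

**Corollary 7.** *Suppose that $\mu(H)=\overline{\mathfrak a}^+\cap\bigcup_{\alpha\in\theta}\ker\alpha$, where $\overline{\mathfrak a}^+$ is the closed Weyl chamber. Let $\Gamma<G$ be finitely generated, with*
$$\frac{\operatorname{dist}(\mu(\gamma),\mu(H))}{\log|\gamma|}\longrightarrow\infty\quad\text{as }|\gamma|\to\infty.$$
*Then $\Gamma$ is hyperbolic and $P_\theta$-Anosov. It acts sharply on $G/H$, and so do all its sufficiently small deformations.*

*Proof.* For $Y\in\overline{\mathfrak a}^+$ and $\alpha\in\theta$, subtract from $Y$ the fundamental coweight of $\alpha$ multiplied by $\langle\alpha,Y\rangle$. The result lies in $\overline{\mathfrak a}^+\cap\ker\alpha$. Hence $\operatorname{dist}(\mu(g),\mu(H))$ is at most a constant times $T_\theta(g)$, and (b) holds.

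The Anosov condition is open, and $P_\theta$-Anosov subgroups act sharply on such a space $G/H$ [GGKW, Corollary 1.9]. ∎

## 5. Sharpness

### 5.1. The constant $\tau^2$

Fix $t\ge3$. Let $\rho_t:F_2\to\mathrm{SL}_2(\mathbb R)$ send the two free generators to
$$u=\begin{pmatrix}1&t\\0&1\end{pmatrix},\qquad v=\begin{pmatrix}1&0\\t&1\end{pmatrix}.$$
For the standard generating set, $\tau=\sigma_1(u)-\sigma_2(u)=t$. The representation is not Anosov, because $(\sigma_1/\sigma_2)(u^n)\sim t^2n^2$ violates (1).

We claim that $\Phi(\gamma)\ge t^2$ for all $\gamma\ne e$. Write $\gamma$ as an alternating product of powers of the two generators, with nonzero exponents $n_1,\dots,n_m$ read from the right. Apply these powers successively to the standard basis vector that is not fixed by the first of them. After $j$ steps, the two coordinates are $z_{j-1}$ and $z_j$ in some order, where
$$z_0=1,\qquad z_1=tn_1,\qquad z_j=z_{j-2}+tn_jz_{j-1}.$$
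If $|z_{j-1}|\ge\max\{3,|z_{j-2}|\}$, then
$$|z_j|\ge(t|n_j|-1)|z_{j-1}|\ge|z_{j-1}|+3(t|n_j|-2)\ge|z_{j-1}|+t|n_j|.$$
By induction, $\|\rho_t(\gamma)\|\ge|z_m|\ge t|\gamma|$. Since $\sigma_1/\sigma_2=\|\cdot\|^2$ on $\mathrm{SL}_2(\mathbb R)$, the claim follows.

Thus "$>\tau^2$" cannot be replaced by "$\ge\tau^2$" in any part of Theorem B.

### 5.2. The coefficient 2, for every $(G,\theta)$

We use the standard construction of a principal $\mathfrak{sl}_2$-triple. Let $\vartheta$ be the Cartan involution and $K$ the corresponding maximal compact subgroup. For each simple restricted root $\alpha$, choose $Y_\alpha\in\mathfrak g_\alpha$ such that $[Y_\alpha,-\vartheta Y_\alpha]$ is the coroot $H_\alpha$.

Let $H_0$ be the sum of the coroots of the positive indivisible roots. Then $H_0=\sum_\alpha c_\alpha H_\alpha$ with all $c_\alpha>0$, and $\langle\alpha,H_0\rangle=2$ for every simple $\alpha$. Put
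$$Y=\sum_\alpha\sqrt{c_\alpha}\,Y_\alpha.$$
A difference of two distinct simple roots is not a root, so $(H_0,Y,-\vartheta Y)$ is an $\mathfrak{sl}_2$-triple. Since $G$ is linear, it integrates to a homomorphism $\phi:\mathrm{SL}_2(\mathbb R)\to G$, which sends $\mathrm{SO}(2)$ into $K$. Therefore
$$\mu(\phi(g))=\log\sigma_1(g)\cdot H_0,\qquad T_\theta(\phi(g))=\log\frac{\sigma_1}{\sigma_2}(g).$$

By §5.1, the representation $\phi\circ\rho_t$ is not $P_\theta$-Anosov, although it satisfies $E\ge2\log t$ everywhere. Here $t$ can be arbitrarily large.

### 5.3. The condition on rays alone is not enough

Let $\Gamma=(\mathbb Z/2)\wr\mathbb Z$ be the lamplighter group, generated by "move left", "move right" and "switch the current lamp". Let $p:\Gamma\to\mathbb Z$ be the position of the lamplighter, and put
$$\rho(\gamma)=\operatorname{diag}\big(e^{p(\gamma)},e^{-p(\gamma)}\big).$$
This representation has infinite kernel, so it violates (1).

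Given $\gamma$, consider the smallest interval containing $0$, $p(\gamma)$ and the lit lamps. Any word for $\gamma$ crosses each edge between $0$ and $p(\gamma)$ at least once, and each other edge of this interval at least twice. These minima can be attained simultaneously. So a geodesic word crosses every edge of $\mathbb Z$ at most twice, and it switches each lamp at most once.

Along a geodesic ray, the position therefore tends to $+\infty$ or to $-\infty$. Each edge between $0$ and that end is crossed an odd number of times, hence exactly once. It follows that $|p(\gamma_n)|\ge n/2-O(1)$, with a constant depending on the ray. So $E(\gamma_n)\to+\infty$ along every geodesic ray, although (a) fails.

## 6. Non-Archimedean fields

Give $\mathbb F^d$ the sup norm, so that $\|g\|=\max|g_{ij}|$. Let $\mathcal O$ be the valuation ring. Every $g\in\mathrm{GL}_d(\mathbb F)$ is a product $k_1Dk_2$, with $k_1,k_2\in\mathrm{GL}_d(\mathcal O)$ and $D$ diagonal. The singular values of $g$ are the ordered absolute values of the diagonal entries of $D$. They satisfy $\sigma_1\cdots\sigma_k=\|\Lambda^kg\|$.

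Define $\delta$, $q$, $\square$ and letters as in Section 2. Formulas (2), (3), (7) and (11), and Lemmas 1 and 2, hold with the same proofs.

**Proof of Theorem D.** Replacing $\rho$ by $\Lambda^k\rho$, we may assume that $k=1$. Put $\kappa=\max_{s\in S}\|\rho(s)\|\|\rho(s)^{-1}\|$.

Let $a,b$ be letters, and suppose that $\delta(g)<\kappa^{-2}$. By (3),
$$\|a\|\,\|b\|\,\|\Lambda^2g\|<\kappa^{-2}\|a\|\,\|b\|\,\|g\|^2\le\|ag\|\,\|gb\|.$$
View the two products on the left of (6) as functions of the four unit variables. The sup norm of their difference is strictly smaller than the sup norm of the second product. By the ultrametric inequality, the two products have the same sup norm. In other words,
$$\square(a,g,b)=0.$$

Choose $n_0$ such that $\delta(\rho(\gamma))<\kappa^{-2}$ whenever $|\gamma|\ge n_0$. For a geodesic word, all terms of (11) with $i+j\ge n_0$ then vanish. By (7), any two adjacent blocks of equal length satisfy
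$$q\ge\kappa^{-n_0^2}=:2\epsilon.$$
Choose $N$ such that $\delta(\rho(\gamma))\le\epsilon^2/2$ whenever $|\gamma|=N$. Lemma 2 and (3) give $\delta(\rho(\gamma))\le\kappa^{2N}2^{-\lfloor|\gamma|/N\rfloor}$ for all $\gamma\in\Gamma$. ∎
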